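# Gabriel–Roiter measures in arbitrary stable tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that the irreducible monomorphisms in a homogeneous tube are Gabriel–Roiter inclusions if the boundary module is a brick, and that the associated Prüfer module then has rational measure. We remove the brick hypothesis and treat all ranks. Every stable tube of rank $r$ over an artin algebra has a ray consisting of Gabriel–Roiter inclusions from quasi-length $r$ on. Other rays can fail to have this property. Nevertheless, the Prüfer module of every ray has an eventually periodic, hence rational, measure, and we determine its periodic part.

## 1. Introduction

Let $\Lambda$ be an artin algebra over a commutative artinian ring $R$. Apart from Prüfer modules, $\Lambda$-modules have finite length, denoted by $|M|$.

For subsets $I\ne J$ of $\mathbb N=\{1,2,\dots\}$, write $I<J$ if the least element of their symmetric difference lies in $J$. Put $I_{\le m}=I\cap\{1,\dots,m\}$. The *Gabriel–Roiter (GR) measure* $\mu(M)$ is the maximum of the sets $\{|M_1|,\dots,|M_t|\}$ over all chains $M_1\subsetneq\dots\subsetneq M_t$ of indecomposable submodules of $M$. If $M$ is indecomposable, a chain attaining the maximum ends in $M$ and is called a *GR filtration*. Then $M_{t-1}$ is a *GR submodule* and $M_{t-1}\subset M$ is a *GR inclusion*. A measure $I$ is *rational* if $\sum_{i\in I}2^{-i}$ is rational.

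A *stable tube of rank $r$* is a component $\mathbb ZA_\infty/\tau^r$ of the Auslander–Reiten quiver. It is *homogeneous* if $r=1$. Each quasi-simple module $X$ in the tube is the start of a ray of irreducible monomorphisms
$$X=X[1]\subset X[2]\subset\cdots,$$
whose union is the Prüfer module $X[\infty]$. The measure $\mu(X[\infty])$ is the limit of the increasing sequence $\mu(X[n])$. That is, for each $m$ we have $\mu(X[\infty])_{\le m}=\mu(X[n])_{\le m}$ for all large $n$. Throughout, $s=|X[r]|$ is the sum of the lengths of the quasi-simple modules in the tube.

### Previous results

For general artin algebras, the strongest result I know is due to Ringel [R3, Theorem B and Corollary 6.6]. Let $M$ be the quasi-simple module of a **homogeneous** tube. Then every GR filtration of $M[n]$ contains a copy of $M$. If moreover $M$ is a **brick**, that is, $\operatorname{End}M$ is a division ring, then $M[n-1]$ is the unique GR submodule of $M[n]$, and $\mu(M[\infty])$ is rational.

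More is known for tame quivers over an algebraically closed field.

* Chen [C1] treated their homogeneous tubes. He also showed that $X[n]\subset X[n+1]$ is a GR inclusion for all $n\ge r$ if $\mu(X[r])\geq\mu(H)$, where $H$ is homogeneous quasi-simple. He obtained such an $X$ in each tube outside type $\widetilde E_8$. See [C2, Proposition 2.2 and the remark following it].
* In type $\widetilde A_n$, Schmidmeier and Tyler [ST] used string combinatorics to decompose GR measures into initial, periodic and final parts. They also studied limits of measures in general stable tubes, but their periodicity theorem concerns $\widetilde A_n$.

### New results

The following theorems hold over every artin algebra. The tubes need not be standard and need not contain a brick.

**Theorem 1.** *Let $M$ be the quasi-simple module of a homogeneous tube, and let $n\ge2$.*

(a) *The GR submodules of $M[n]$ are exactly the images of $M[n-1]$ under automorphisms of $M[n]$. In particular,*
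$$\mu(M[n])=\mu(M)\cup\{2|M|,\dots,n|M|\}.$$

(b) *There is only one such submodule if and only if $M$ is a brick.*

The "if" direction of (b) is Ringel's. Part (a) applies, for example, to all homogeneous tubes over local algebras, where the only brick is the simple module.

**Theorem 2.** *Let $X$ be quasi-simple in a stable tube of rank $r$. Assume one of the following.*

(a) *$j=r$, and $\mu(X[r])\ge\mu(E[r])$ for all quasi-simple modules $E$ in the tube.*

(b) *$j$ is a positive multiple of $r$, and the $r-1$ inclusions $X[j]\subset\dots\subset X[j+r-1]$ are GR inclusions.*

*Then for every $n>j$, the GR submodules of $X[n]$ are exactly the images of $X[n-1]$ under automorphisms of $X[n]$. In particular, every stable tube has a ray consisting of GR inclusions from quasi-length $r$ on.*

**Theorem 3.** *Let $X$ be any quasi-simple module in any stable tube.*

(a) *There is an integer $d$ with $0\le d<s$ such that*
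$$\mu(X[\infty])\quad\text{and}\quad\{\,|X[n]|-d : n\ge1\,\}$$
*differ in only finitely many elements. Hence $\mu(X[\infty])$ is eventually periodic with period $s$, and is rational.*

(b) *One can take $d=0$ if and only if almost all inclusions $X[n]\subset X[n+1]$ are GR inclusions.*

(c) *There is a constant $C$ such that every $X[n]$ has a GR filtration with the following property. After deleting at most $C$ of its factors, the remaining factors are, in order, $E,\tau^{-1}E,\tau^{-2}E,\dots$ for some quasi-simple module $E$ in the tube.*

We also show that consecutive elements of $\mu(X[n])$ differ by at most $s$ (Proposition 3.2). For these modules, this replaces the multiplicative bound of [R3, Corollary 2.2] by an additive one. Section 7 gives a ray for which $d=0$ is impossible.

## 2. Preliminaries

### Piling submodules

We use Gabriel's main property of the measure [G, R1, R2] in the following form: *if $U$ is an indecomposable submodule of $W$ and $\mu(U)=\mu(W)$, then $U$ is a direct summand of $W$.*

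Let $Y$ be indecomposable of finite length, or a Prüfer module. Following [R3], an indecomposable finite length submodule $U\subseteq Y$ is *piling* if $\mu(U)=\mu(Y)_{\le|U|}$. For submodules of $Y$, this depends only on the isomorphism class. Every element of $\mu(Y)$ is the length of a piling submodule. The terms of a GR filtration of a piling submodule are again piling.

The next lemma is a version of Ringel's observation that the non-injective maps from a GR submodule of $Y$ to $Y$ form a group [R2].

**Lemma 2.1.** *Let $U$ be piling in $Y$.*

(a) *Suppose $U\to W$ is a non-split monomorphism and $W$ embeds in $Y$. Then $\mu(Y)$ has an element $m$ with $|U|<m\le|W|$.*

(b) *Let $U_1\subset\dots\subset U_t=U$ be a GR filtration. A map $g:U\to Y$ is injective if and only if $g(U_1)\ne0$. In particular, the non-injective maps $U\to Y$ form a subgroup.*

*Proof.* (a) We have $\mu(Y)_{\le|U|}=\mu(U)<\mu(W)\le\mu(Y)_{\le|W|}$.

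(b) Suppose $g$ is injective on $U_i$ but not on $U_{i+1}$. Then $|g(U_{i+1})|<|U_{i+1}|$, so $U_i\to g(U_{i+1})$ splits by (a). This makes $U_i$ a direct summand of $U_{i+1}$, which is impossible. Since $U_1$ is simple, the assertion follows. ∎

### Rays

Fix a quasi-simple module $X$ in a stable tube of rank $r$. Put
$$P=X[\infty],\qquad X[0]=0,\qquad X[a,b]=X[b]/X[a-1],\qquad E_b=X[b,b].$$
We use the standard description of a stable tube. We have $E_b\cong\tau^{1-b}X$ and $X[a,b]\cong E_a[b-a+1]$. For $1\le a\le b$, the inclusions and projections give almost split sequences
$$0\to X[a,b]\to X[a,b+1]\oplus X[a+1,b]\to X[a+1,b+1]\to0,\tag{1}$$
where $X[b+1,b]=0$. Every module in the tube of quasi-length $kr$ has length $ks$.

Let $\pi_b:X[b]\to E_b$ be the projection. For $b\ge2$, let $\zeta_b$ be the class of
$$0\to X[b-1]\to X[b]\to E_b\to0.$$
Its first map is irreducible. Hence, for every map $v:V\to E_b$, either $v$ factors through $\pi_b$ or $\pi_b$ factors through $v$ [ASS, IV.1.7]. Applied to the epimorphism of an extension, this gives the following alternative.

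**(D)** *If $\eta\in\operatorname{Ext}^1(E_b,Z)$, then $\eta=\beta_*\zeta_b$ for some $\beta:X[b-1]\to Z$, or $\zeta_b=\alpha_*\eta$ for some $\alpha:Z\to X[b-1]$.*

**Lemma 2.2.** *Let $1\le a\le b$.*

(a) *Let $Z$ be indecomposable with $|Z|\ge|X[a,b]|$. Every non-isomorphism $X[a,b]\to Z$ extends to $X[a,b+1]$. If $a\ge2$, every non-isomorphism $Z\to X[a,b]$ lifts to $X[a-1,b]$.*

(b) *Every map $X[a]\to X[b]$ extends to an endomorphism of $X[b]$. Every map $X[b]\to X[a,b]$ lifts to an endomorphism of $X[b]$.*

(c) *If $W$ is a proper submodule of $X[a,b]$, the induced map $W\to E_b$ factors through $\pi_b$.*

*Proof.* (a) We use induction on $b-a$. By (1), the given map is a sum of a map factoring through $X[a,b+1]$ and a map factoring through $X[a+1,b]$. The second summand is zero if $a=b$. Otherwise the map $X[a+1,b]\to Z$ extends to $X[a+1,b+1]$ by induction, so the second summand extends to $X[a,b+1]$. The lifting statement is dual.

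(b) Apply (a) repeatedly.

(c) We may assume $b\ge2$. If $v:W\to E_b$ does not factor through $\pi_b$, then $\pi_b=vg$ for some $g:X[b]\to W$. Lift the composite $X[b]\to W\subset X[a,b]$ to an endomorphism $\varphi$ of $X[b]$. Then $\pi_b\varphi=\pi_b$. So $\varphi$ is not nilpotent, and is therefore an automorphism. Hence the composite is surjective, contradicting $W\ne X[a,b]$. ∎

We also need the familiar shift endomorphism of $P$ (compare [K]): a surjection $T:P\to P$ with
$$T^{-1}(X[n])=X[n+r]\qquad(n\ge0).\tag{2}$$
To construct it, start with an isomorphism $\theta_1:E_{r+1}\to X$. Given an isomorphism $\theta_n:X[r+1,r+n]\to X[n]$, Lemma 2.2(a) extends it to a map $\theta_{n+1}:X[r+1,r+n+1]\to X[n+1]$. The restriction of $\theta_{n+1}$ to $X[r+1,r+n]$ is irreducible. Thus $\theta_{n+1}$ is a split epimorphism, hence an isomorphism. Together the $\theta_n$ give an isomorphism $P/X[r]\cong P$, which defines $T$.

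## 3. Reduced maps

Call a map $f:U\to X[b]$ *reduced* if there is no non-injective map $h:U\to X[b]$ with $\pi_bh=\pi_bf$. The index $b$ is part of this definition. A reduced map is injective.

**Proposition 3.1 (maximal rank).** *If $f:U\to X[b]$ is reduced, then for every $1\le a\le b$ the composite $U\to X[a,b]$ is injective or surjective.*

*Proof.* Otherwise its image $W$ is both a proper factor module of $U$ and a proper submodule of $X[a,b]$. By Lemma 2.2(c), the map $W\to E_b$ lifts to $X[b]$. The composite $h:U\to W\to X[b]$ is non-injective and satisfies $\pi_bh=\pi_bf$. ∎

Now let $Y$ be $X[n]$ or $P$, and let $U$ be piling in $Y$. Suppose an embedding $f:U\to X[b]\subseteq Y$ is not reduced, and choose $h$ as in the definition. By Lemma 2.1(b), $f-h$ is an embedding into $X[b-1]$. Iterating gives:

**(R)** *Every embedding $U\to Y$ is the sum of a non-injective map and a reduced map into some $X[b]\subseteq Y$. If $b$ is minimal such that $U$ embeds in $X[b]$, then every embedding $U\to X[b]$ is reduced.*

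**Proposition 3.2.** *Let $U$ be piling in $Y$, and let $b$ be minimal such that $U$ embeds in $X[b]$.*

(a) *$|X[b]|-|U|<s$.*

(b) *If $U\ne Y$, then $\mu(Y)$ has an element $m$ with $|U|<m\le|U|+s$.*

(c) *For $n\ge j+r-1$ we have $\mu(X[n])_{\le|X[j]|}=\mu(P)_{\le|X[j]|}$.*

*Proof.* (a) This is clear if $b\le r$. If $b>r$, the composite $U\to X[r+1,b]\cong X[b-r]$ is not injective, by minimality of $b$. By Proposition 3.1 it is surjective. Hence $|U|>|X[b]|-s$.

(b) If $U\not\cong X[b]$, apply Lemma 2.1(a) to $U\to X[b]$ and use (a). Otherwise apply it to $X[b]\subset X[b+1]$.

(c) Choose $U$ piling in $P$ with $\mu(U)=\mu(P)_{\le|X[j]|}$. By (a), $|X[b]|<|X[j]|+s=|X[j+r]|$, so $b\le n$. Therefore
$$\mu(U)\le\mu(X[n])_{\le|X[j]|}\le\mu(P)_{\le|X[j]|}=\mu(U).\qquad∎$$

## 4. Proofs of Theorems 1 and 2

**Proposition 4.1.** *Let $j$ be a positive multiple of $r$, let $Y=X[n]$ with $n\ge j$, and suppose $|X[j]|\in\mu(Y)$. Then the piling submodules of $Y$ of length at least $|X[j]|$ are exactly the modules $\varphi(X[i])$ with $j\le i\le n$ and $\varphi\in\operatorname{Aut}Y$.*

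*Proof.* **Step 1.** Let $U$ be piling of length $|X[j]|$, and let $f:U\to X[b]$ be reduced. Then $b\ge j$. Since $r$ divides $j$, the module $X[b-j+1,b]$ has length $|U|$. By Proposition 3.1, the composite $U\to X[b-j+1,b]$ is bijective. Thus $f$ is a split monomorphism, hence an isomorphism, and $b=j$.

In particular, $X[j]$ is piling. Let $u:X[j]\to Y$ be the inclusion. By (R), every embedding $X[j]\to Y$ has the form $u\alpha+h$, with $\alpha\in\operatorname{Aut}X[j]$ and $h$ non-injective.

**Step 2.** Let $\varphi\in\operatorname{End}Y$ be injective on $X[j]$, and write $\varphi u=u\alpha+h$ as above. The non-injective maps $X[j]\to Y$ form a subgroup, which is stable under composition with $\varphi$ and with $\alpha$. Modulo this subgroup we have $\varphi^mu\equiv u\alpha^m\not\equiv0$ for all $m$. So $\varphi$ is not nilpotent and is an automorphism.

By Lemma 2.2(b), it follows that for $j\le i\le n$, every map $X[i]\to Y$ that is injective on $X[j]$ is the restriction of an automorphism of $Y$.

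**Step 3.** Let $U$ be piling in $Y$ with a GR submodule isomorphic to $X[i]$, where $j\le i<n$. Lemma 2.1(a), applied to $X[i]\subset X[i+1]$, gives $|U|\le|X[i+1]|$. By Lemma 2.2(a), the embedding $X[i]\to U$ extends to a map $X[i+1]\to U$. This map is injective by Step 2. Hence $U\cong X[i+1]$.

Now let $U$ be any piling submodule with $|U|\ge|X[j]|$. A GR filtration of $U$ has a term of length $|X[j]|$. By Steps 1 and 3, the terms from this one on are isomorphic to $X[j],X[j+1],\dots,X[i]$ for some $i$. By Step 2, $U=\varphi(X[i])$ for an automorphism $\varphi$. Taking $U=Y$ shows that all $X[i]$ with $j\le i\le n$ are piling. ∎

**Proof of Theorem 2.** By Proposition 4.1, it suffices to show that $|X[j]|\in\mu(X[n])$ for all $n>j$.

In case (a), choose $U$ piling in $X[n]$ with $\mu(U)=\mu(X[n])_{\le s}$, and choose a reduced map $U\to X[b]$. If $b\le r$, then $U$ embeds in $X[r]$. If $b>r$, then $U\to X[b-r+1,b]$ is injective by Proposition 3.1, because $|U|\le s$. In either case $U$ embeds in a module of quasi-length $r$. By the choice of $X$,
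$$\mu(U)\le\mu(X[r])\le\mu(X[n])_{\le s}=\mu(U).$$
Hence $s\in\mu(X[n])$.

In case (b), the hypothesis gives the claim for $j\le n\le j+r-1$. Proposition 3.2(c) then gives it for all larger $n$. ∎

**Proof of Theorem 1.** Part (a) is Theorem 2(a) with $r=1$. If $M$ is a brick, uniqueness is [R3, Theorem B].

Suppose $M$ is not a brick. Then there is a non-zero, non-surjective map $M\to E_n\cong M$. By Lemma 2.2(c) it lifts to $M[n]$, and by Lemma 2.2(b) the lift extends to some $\psi\in\operatorname{End}M[n]$. Thus $\psi(M)\not\subseteq M[n-1]$. One of $\psi$ and $1+\psi$ is an automorphism, and neither preserves $M[n-1]$. This gives a second GR submodule. ∎

## 5. A uniform factorization lemma

Theorem 3 requires control of piling submodules that lie outside the tube. The following bound provides it.

**Proposition 5.1.** *There is a constant $\kappa$, depending only on the ray, with the following property. Let $U$ be piling in $P$, and let $h:U\to X[e]$ be neither injective nor surjective. Then $\pi_eh$ has a factorization*
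$$U\longrightarrow W\longrightarrow X[e]\xrightarrow{\ \pi_e\ }E_e\qquad\text{with }|W|\le\kappa.$$

*Proof.* Write $\ell$ for length over $R$.

**Step 1: modules over $R[T]$.** Let $Z$ be a $\Lambda$-module of finite length. Then $T$ acts locally nilpotently on $\operatorname{Hom}(Z,P)$, and its kernel $\operatorname{Hom}(Z,X[r])$ has finite length. So $\operatorname{Hom}(Z,P)$ has an essential socle of finite length over the commutative noetherian ring $R[T]$. It is therefore artinian over $R[T]$. This applies in particular to $P=\operatorname{Hom}(\Lambda,P)$.

For an $R[T]$-submodule $H$ of such a module, put $H^\infty=\bigcap_kT^kH$. Then $H^\infty=T^kH$ for large $k$. Consequently $TH^\infty=H^\infty$ and $\ell(H/H^\infty)<\infty$.

The $R[T]$-submodules $H\subseteq P$ with $TH=H$ satisfy the ascending chain condition. To see this, let $H\subseteq H'$ be two of them with the same intersection with $\ker T=X[r]$. If $x\in H'$ and $Tx\in H$, choose $y\in H$ with $Ty=Tx$. Then $x-y\in H'\cap\ker T\subseteq H$, so $x\in H$. Local nilpotence of $T$ now gives $H=H'$. Since $\ell(X[r])<\infty$, the chain condition follows.

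**Step 2: two functors.** A finite length module $Z$ with an element $z$ defines a functor
$$M\longmapsto\{g(z):g\in\operatorname{Hom}(Z,M)\}\subseteq M.$$
We call these *pp-functors*; they are the pp-definable subgroups of [P]. They include the zero functor and the forgetful functor. They are closed under sums, by using $(Z\oplus Z',(z,z'))$. Their values on $P$ are $R[T]$-submodules.

By Step 1, we can choose a pp-functor $F$ such that
$$N=F(P)^\infty$$
is maximal among the proper submodules of $P$ of this form. We can then choose a pp-functor $G$ such that $G(P)$ is minimal subject to $G(P)^\infty\not\subseteq N$. Put $S=F+G$. Then $S(P)^\infty\supsetneq N$, so $S(P)=P$.

**Step 3: $\ell(U/S(U))$ is bounded for $U$ piling in $P$.** Let $(Z,z)$ define $S$. Evaluation at $z$ gives an exact sequence of $R[T]$-modules
$$0\to H\to\operatorname{Hom}(Z,P)\to P\to0.$$
The snake lemma for $T^k$ gives an exact sequence
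$$\operatorname{Hom}(Z,X[kr])\to X[kr]\to H/T^kH.$$
Hence $\ell\big(X[kr]/S(X[kr])\big)\le\ell(H/H^\infty)$ for all $k$.

By Proposition 3.2(a), we can embed $U$ in some $X[kr]$ with $|X[kr]/U|<2s$. The module $S(X[kr])/S(U)$ is a factor module of
$$\operatorname{Hom}(Z,X[kr])/\operatorname{Hom}(Z,U)\subseteq\operatorname{Hom}(Z,X[kr]/U),$$
which has bounded length. So $X[kr]/S(U)$ has bounded length, and so does its submodule $U/S(U)$.

Fix an integer $c$ such that, for all piling $U$,
$$\ell(U/S(U))+\ell(F(P)/N)\le c.\tag{3}$$

**Step 4: replacing $h$.** Put $V=h(U)\subsetneq X[e]$. Choose $k$ with $T^k\operatorname{Hom}(V,P)=\operatorname{Hom}(V,P)^\infty$. By (2), $T^k$ identifies $X[kr+1,e+kr]$ with $X[e]$, and $E_{e+kr}$ with $E_e$. So Lemma 2.2(c) gives a map $w':V\to X[e+kr]$ with $\pi_eT^kw'=\pi_e|_V$. Put $w=T^kw'$. Then
$$w\in\operatorname{Hom}(V,P)^\infty,\qquad w(V)\subseteq X[e],\qquad\pi_ewh=\pi_eh.$$

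We claim that $wh(G(U))\subseteq N$. Let $0\ne x\in G(U)$, and let $G'$ be the pp-functor defined by $(V,h(x))$. Since $h(x)\in G(V)$, we have $G'(P)\subseteq G(P)$.

Let $\iota:U\to P$ be the inclusion, so that $\iota(x)\in G(P)$. If $\iota(x)=\alpha h(x)$ for some $\alpha:V\to P$, then both $\iota-\alpha h$ and $\alpha h$ are non-injective. This contradicts Lemma 2.1(b). Hence $G'(P)\subsetneq G(P)$, and the choice of $G$ gives $G'(P)^\infty\subseteq N$. Since $w\in\operatorname{Hom}(V,P)^\infty$, we have $wh(x)\in G'(P)^\infty$. This proves the claim.

We also have $wh(F(U))\subseteq F(P)$, and so $wh(S(U))\subseteq F(P)$. By (3),
$$\ell\big((wh(U)+N)/N\big)\le c.\tag{4}$$

**Step 5: conclusion.** For every $i\ge0$,
$$X[i]+N\ne X[i+r]+N.\tag{5}$$
Indeed, (2) and $TN=N$ give $T^{-1}(X[i]+N)=X[i+r]+N$. Equality in (5) would therefore persist when $i$ is replaced by $i+r,i+2r,\dots$, giving $P=X[i]+N$. Applying a high power of $T$ would give $P=N$, a contradiction.

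Put $D=(c+1)r$ and $\kappa=(c+1)s$. If $e\le D$, take $W=X[e]$.

If $e>D$, then (5) shows that $(X[e]+N)/(X[e-D]+N)$ has $R$-length at least $c+1$. By (4), $wh(U)+X[e-D]\ne X[e]$. So the image $W$ of $wh(U)$ in $X[e-D+1,e]$ is a proper submodule, and $|W|\le\kappa$. The map $\pi_eh=\pi_ewh$ is the composite $U\to W\to E_e$. By Lemma 2.2(c), the map $W\to E_e$ factors through $\pi_e$. ∎

## 6. Proof of Theorem 3

Let $\kappa'$ bound the lengths of the modules $\tau W$ with $|W|\le\kappa$. Such a bound exists because the terms of a minimal projective presentation of $W$ have bounded length. Put
$$L=s+\max(\kappa,\kappa')+1.$$

Let $f:U\to X[b]$ be reduced, with $|U|\ge L$. Then $b>r$. The map $\pi_bf$ is not injective, so it is surjective by Proposition 3.1. Put $U^-=\ker\pi_bf$, and let $f^-:U^-\to X[b-1]$ be the restriction of $f$. The class $\xi$ of
$$0\to U^-\to U\xrightarrow{\ \pi_bf\ }E_b\to0$$
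satisfies $f^-_*\xi=\zeta_b$.

**Lemma 6.1.** *In this situation:*

(a) *For every non-injective $g:U^-\to Z$, there is a map $\beta:X[b-1]\to Z$ with $g_*\xi=\beta_*\zeta_b$.*

(b) *$U^-$ is indecomposable and $f^-$ is reduced.*

(c) *If $|W|\le\kappa$ and $q:W\to X[b]$ is any map, then $\pi_bq$ factors through $\pi_bf:U\to E_b$.*

*Proof.* (a) Otherwise (D) gives $\zeta_b=\alpha_*g_*\xi$ for some $\alpha:Z\to X[b-1]$. Then $(f^--\alpha g)_*\xi=0$, so $f^--\alpha g$ extends to a map $f_1:U\to X[b-1]$. The map $h=f-f_1$ satisfies $\pi_bh=\pi_bf$. It is non-injective, since it restricts to $\alpha g$ on $U^-$. This contradicts the assumption that $f$ is reduced.

(b) We first show that $g_*\xi=0$ for every non-injective $g:U^-\to X[b-1]$. We have $|g(U^-)|<|U^-|\le|X[b-1]|$. Applying (a) to $U^-\to g(U^-)$ therefore gives $g_*\xi=\gamma_*\zeta_b$, where $\gamma$ is a non-surjective endomorphism of $X[b-1]$. By Lemma 2.2(a), $\gamma$ extends to $X[b]$. Hence $\gamma_*\zeta_b=0$.

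If $U^-$ were decomposable, $f^-$ would be a sum of two non-injective maps. This would give $\zeta_b=f^-_*\xi=0$, which is false.

If $\pi_{b-1}f^-=\pi_{b-1}g$ with $g$ non-injective, then $(\pi_{b-1})_*\zeta_b=(\pi_{b-1})_*g_*\xi=0$. But this is the class of the almost split sequence $0\to E_{b-1}\to X[b-1,b]\to E_b\to0$. So $f^-$ is reduced.

(c) We may assume that $W$ is indecomposable. Put $v=\pi_bq$, so that $v^*\zeta_b=0$. We must show that $v^*\xi=0$.

Suppose not. Then $W$ is not projective, and the epimorphism of the extension $v^*\xi$ factors through the minimal right almost split map ending in $W$. This gives a map $g:U^-\to\tau W$ such that $g_*v^*\xi$ is the class of the almost split sequence. Since $|U^-|\ge|U|-s>\kappa'$, the map $g$ is not injective. By (a),
$$g_*v^*\xi=v^*\beta_*\zeta_b=\beta_*v^*\zeta_b=0,$$
a contradiction. ∎

**Proposition 6.2.** *Let $U$ be piling in $P$ with $|U|\ge L$, and let $f:U\to X[b]$ be reduced. Then at least one of the following holds.*

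(A) *There is a GR submodule $U'\subset U$ such that $f|_{U'}:U'\to X[b]$ is reduced.*

(B) *$U^-$ is a GR submodule of $U$, with $U/U^-\cong E_b$, and $f^-:U^-\to X[b-1]$ is reduced.*

*Proof.* Let $\iota:U'\subset U$ be a GR inclusion. By Proposition 3.2(b), $|U'|\ge|U|-s>\kappa$.

Suppose $f\iota$ is not reduced. Then $\pi_bf\iota=\pi_bh$ for a non-injective $h:U'\to X[b]$. The map $h$ is not surjective, since $|U'|<|X[b]|$. Proposition 5.1 gives maps $p:U'\to W$ and $q:W\to X[b]$ with $|W|\le\kappa$ and $\pi_bf\iota=\pi_bqp$. By Lemma 6.1(c), there is a map $q':W\to U$ with $\pi_bfq'=\pi_bq$. Thus $\iota-q'p$ has image in $U^-$.

The map $q'p$ is not injective, because $|U'|>|W|$. By Lemma 2.1(b), $\iota-q'p$ is therefore an embedding $U'\to U^-$. The set $\mu(U)$ has no element $m$ with $|U'|<m\le|U^-|$, so this embedding splits by Lemma 2.1(a). Since $U^-$ is indecomposable, $U^-\cong U'$. So $U^-$ is a GR submodule of $U$, and (B) holds by Lemma 6.1(b). ∎

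**Proof of Theorem 3.** By Proposition 3.2(b), the set $\mu(P)=\{m_1<m_2<\cdots\}$ is infinite. Let $i_0$ be minimal with $m_{i_0}\ge L$.

Let $t\ge i_0$, and let $U_t$ be piling in $P$ of length $m_t$. Choose an embedding $f:U_t\to X[b_t]$ with $b_t$ minimal. It is reduced by (R). Repeated use of Proposition 6.2 gives GR inclusions
$$U_{i_0}\subset\dots\subset U_t$$
and integers $b_i$ such that each restriction $f:U_i\to X[b_i]$ is reduced. Complete this chain to a GR filtration $U_1\subset\dots\subset U_t$. For $i_0\le i\le t$ put
$$d_i=|X[b_i]|-m_i.$$

By minimality of $b_t$, the map $Tf$ is not injective. Lemma 2.1(b) gives $f(U_1)\subseteq\ker T=X[r]$. So for $i\ge i_0$, the composite $U_i\to X[r+1,b_i]$ is not injective. By Proposition 3.1 it is surjective. Hence
$$0\le d_i<s\qquad(i_0\le i\le t).\tag{6}$$
For $i_0<i\le t$, cases (A) and (B) give respectively
$$\big(b_i=b_{i-1}\text{ and }d_i<d_{i-1}\big)\quad\text{or}\quad\big(b_i=b_{i-1}+1\text{ and }d_i=d_{i-1}\big).\tag{7}$$
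In particular, case (A) occurs fewer than $s$ times, independently of $t$.

(a) Consider all finite sequences $(b_{i_0},\dots,b_t)$ of positive integers satisfying (6) and (7), with $d_i=|X[b_i]|-m_i$. They form a tree under truncation. It is finitely branching by (6), and we have shown that it contains arbitrarily long sequences. By König's lemma, there is an infinite sequence satisfying (6) and (7).

Along this sequence, $d_i$ is non-negative and non-increasing, so it is eventually equal to some $d$ with $0\le d<s$. By (7), for all large $i$ we have $b_i=b_{i-1}+1$ and $m_i=|X[b_i]|-d$. This proves the first assertion. Since $|X[n+r]|=|X[n]|+s$, periodicity and rationality follow.

(b) If almost all inclusions of the ray are GR inclusions, then $d=0$ clearly works. Conversely, if $d=0$ works, then $|X[j]|\in\mu(P)$ for some positive multiple $j$ of $r$. So $|X[j]|\in\mu(X[n])$ for all large $n$, and Proposition 4.1 applies.

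(c) We may assume $n\ge r$. In a GR filtration of $X[n]$, let $U$ be the last term of length at most $|X[n-r+1]|$. At most $s$ terms lie above $U$, and $U$ is piling in $P$ by Proposition 3.2(c).

If $|U|<L$, the filtration has at most $i_0+s$ factors. Otherwise, replace the part up to $U$ by the filtration constructed above with $U_t=U$. Delete the first $i_0$ factors, the factors of type (A), and the factors above $U$. The remaining factors are the modules $E_{b_i}$ from the steps of type (B), and by (7) their indices are consecutive. So $C=i_0+2s$ works. ∎

## 7. A ray with $d\ne0$

Take the quiver with arrows $1\to2$, $2\to3$ and $1\to3$ over an algebraically closed field. The simple module $X$ at vertex $2$ is quasi-simple in a tube with $r=2$ and $s=3$. Its Prüfer module $P$ is the string module
$$v_1\leftarrow v_2\to v_3\leftarrow v_4\leftarrow v_5\to v_6\leftarrow v_7\leftarrow\cdots,$$
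where $v_{3k+1},v_{3k+2},v_{3k+3}$ lie at the vertices $2,1,3$. The module $X[2k]$ is spanned by $v_1,\dots,v_{3k}$, and $X[2k+1]$ by $v_1,\dots,v_{3k+1}$.

We claim that $\mu(P)$ is the set $I$ of positive integers not divisible by $3$. The spans $\langle v_3,\dots,v_m\rangle$ with $m\not\equiv2\pmod3$ form a chain of indecomposable submodules, so $\mu(P)\ge I$.

Suppose the inequality is strict. Then the first difference is an element $3k\in\mu(P)$, and also $3k-1\in\mu(P)$. By Proposition 4.1, $X[2k]$ is piling. It therefore has an indecomposable maximal submodule. Every maximal submodule of $X[2k]$ has dimension vector $(k-1,k,k)$ and contains $v_1$, which is killed by the arrow $2\to3$. But this vector is a real root. Its unique indecomposable module is $\langle v_3,\dots,v_{3k+1}\rangle$, on which that arrow is injective. This contradiction proves the claim.

Thus $d=2=s-1$. By Theorem 3(b), infinitely many irreducible monomorphisms on this ray are not GR inclusions. So Theorem 2 does not extend to all rays, and the shift $d$ in Theorem 3 is necessary.

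## References

[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras, Vol. 1*, Cambridge University Press, 2006.

[C1] B. Chen, Comparison of Auslander–Reiten theory and Gabriel–Roiter measure approach to the module categories of tame hereditary algebras, *Comm. Algebra* 36 (2008), 4186–4200.

[C2] B. Chen, The Gabriel–Roiter measure for $\widetilde{\mathbb A}_n$ II, arXiv:0909.5594.

[G] P. Gabriel, Indecomposable representations II, *Symposia Mathematica* XI (1973), 81–104.

[K] H. Krause, Generic modules over artin algebras, *Proc. London Math. Soc.* 76 (1998), 276–306.

[P] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.

[R1] C. M. Ringel, The Gabriel–Roiter measure, *Bull. Sci. Math.* 129 (2005), 726–748.

[R2] C. M. Ringel, Foundation of the representation theory of artin algebras, using the Gabriel–Roiter measure, *Contemp. Math.* 406 (2006), 105–135.

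[R3] C. M. Ringel, Gabriel–Roiter inclusions and Auslander–Reiten theory, *J. Algebra* 324 (2010); arXiv:0912.5003.

[ST] M. Schmidmeier, H. R. Tyler, The Auslander–Reiten components in the rhombic picture, arXiv:1204.1654.
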